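\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\loc{\mathrm{loc}}
\def\inte{\mathrm{int}}

\begin{document}

\title[Blenders in cu-H\'enon-like families: a short proof]
{Blenders in center unstable H\'enon-like families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of D\'iaz, Kiriki and
Shinohara that diffeomorphisms near certain center unstable H\'enon-like maps
have blenders. One contraction estimate yields a hyperbolic horseshoe, and one
choice of sign yields the superposition property. The proof works on an
explicit open set of parameters containing the original one.
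\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The goal of this note is to simplify the proof of \cite[Theorem 1.1]{DKS14},
which finds blenders near an explicit family of quadratic maps of
$\mathbb{R}^3$. We first state the result, and then compare the known
arguments with the present one.

\subsection*{Blenders near quadratic maps}
In dimension three, a \emph{blender} (see Definition~\ref{d.blender}) is a
transitive hyperbolic set whose stable leaves are only one-dimensional, but
whose local stable manifold robustly meets every member of an open set of
curves. Bonatti and D\'iaz introduced blenders to construct robustly transitive
diffeomorphisms \cite{BD96}, and later used them to obtain robust cycles and
tangencies \cite{BD08,BD12}. The following theorem is due, for a smaller set of
parameters, to D\'iaz, Kiriki and Shinohara.

\begin{theorem}\label{t.main}
Let
\[
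G_{\xi,\mu,\kappa,\eta}(x,y,z)=
(\xi x+y,\ \mu+y^2+\kappa x^2+\eta xy,\ y),
\]
and let $\mathcal{B}$ be the non-empty open set of parameters given by
\[
1<\xi<\frac65,\qquad -11<\mu<-9,\qquad
\frac{4|\kappa|}{(\xi-1)^2}+\frac{2|\eta|}{\xi-1}<\frac1{64}.
\]
For each $(\xi,\mu,\kappa,\eta)\in\mathcal{B}$ there is a compact box $\Delta$
with the following property. If a diffeomorphism $F$ is sufficiently
$C^1$-close to $G_{\xi,\mu,\kappa,\eta}$ on $\Delta$, then its maximal
invariant set in $\Delta$ is a blender, on which $F$ is conjugate to the full
shift on two symbols.
\end{theorem}

In particular, the conclusion holds for $C^r$-close diffeomorphisms, for every
$r\ge1$. The parameters used in \cite{DKS14} are $1.18<\xi<1.19$,
$-10<\mu<-9$, $0<\kappa<10^{-4}$ and $\eta$ sufficiently small. They belong to
$\mathcal{B}$ when $|\eta|<10^{-4}$, since
$\frac1{81}+\frac1{900}<\frac1{64}$. In \cite{DKS14} the theorem is then
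applied to heterodimensional cycles by means of a renormalization scheme. We do
not revisit that application.

\subsection*{Earlier proofs}
The proof in \cite{DKS14} checks five geometric conditions from \cite{BD96}.
They involve three cone fields, a fixed saddle, and the position of curves and
strips relative to the stable manifold of that saddle. The conclusion then
rests on an argument of \cite{BD96} about the growth of the width of strips.
For similar parameters, D\'iaz and P\'erez \cite{DP18} check the six conditions
which define a blender-horseshoe. This is a finer structure, involving two
saddles, which Theorem~\ref{t.main} does not assert.

Adding a term $\beta z$ to the second component of $G_{\xi,\mu,0,0}$ gives a
family of diffeomorphisms whose blenders were studied in \cite{HKOS18}. For
$\beta=0.3$, a case not treated here, there are computer-assisted proofs by
Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski \cite{CKOZ22} and by
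Hammerlindl, McAlister and Tucker \cite{HMT26}. These two works already
dispense with fixed points. They follow curves through finite collections of
boxes or tubes using interval arithmetic.

\subsection*{The present proof}
We verify the definition of a blender directly. Consider the curves of slope
less than $1/2$ over the $y$-axis which lie in the fixed slab $|x|<8$. If such
a curve crosses the plane $y=0$ with $x\le0$, we keep its part where $y\ge2$.
Otherwise we keep its part where $y\le-2$. In either case the term $y$ in
$\xi x+y$ pushes the curve away from the side of the slab through which it
could escape, and the image contains a curve of the same kind. No saddle has to
be located, and no strips or homotopy classes of curves are needed.

The hyperbolic set is built in a wider box, which is a ball for a suitable
norm. In this norm a single estimate gives transitivity, the continuation, the
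local stable manifold and hyperbolicity. Both steps deal with the perturbed map
from the start.

The general tools are not new. Obtaining superposition from an invariant family
of curves is the idea behind the dynamical blenders of Bochi, Bonatti and
D\'iaz \cite{BBD16}, also used in \cite{DP18,CKOZ22,HMT26}. Selecting a branch
according to the position of the curve is the mechanism of the affine model
\cite{BCDW16}, and of the complex blenders in \cite{Bi16,Du17,Ta17}. Finding
orbits as fixed points in a space of sequences is the anti-integrable method of
Aubry and Abramovici \cite{AA90}, in the square root form that Sterling and
Meiss \cite{SM98} used for the H\'enon map. Our contribution is the choice of
the family of curves and of the norm, which reduces the verification to a few
inequalities. No result from these papers is used below.

\medskip

\noindent{\bf Organization of the paper.}
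Section~\ref{ss.setting} contains the definitions and reduces
Theorem~\ref{t.main} to Proposition~\ref{p.blender}. This proposition is proved
in Section~\ref{ss.proof}.

\section{Construction of the blender}\label{s.construction}

\subsection{Definitions and reduction}\label{ss.setting}
We use the same notion of blender as \cite{DKS14}, stated here in dimension
three.

\begin{definition}[Blender, {\cite[Definition 3.1]{BD12}}]\label{d.blender}
Let $\Lambda$ be a compact transitive hyperbolic set of a diffeomorphism $F$,
with two-dimensional unstable bundle. It is a \emph{blender} if there exist a
$C^1$-neighborhood $\mathcal{U}$ of $F$ and a non-empty $C^1$-open set
$\mathcal{D}$ of embedded arcs, the \emph{superposition set}, such that
$D\cap W^s_{\loc}(\Lambda_g)\ne\emptyset$ for all $D\in\mathcal{D}$ and
$g\in\mathcal{U}$. Here $\Lambda_g$ denotes the continuation of $\Lambda$.
\end{definition}

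Fix $1<\xi<6/5$ and $-11<\mu<-9$. Put $K=2/(\xi-1)>10$, so that $\xi K=K+2$.
We work with the norm and the box
\[
\|(x,y,z)\|=\max\bigl\{|x|/K,\ |y|,\ |z|/2\bigr\},\qquad
\Delta=\{p\in\mathbb{R}^3 : \|p\|\le4\}.
\]
Let $\mathcal{U}$ be the $C^1$-open set of diffeomorphisms, defined at least
near $\Delta$, such that for $p=(x,y,z)\in\Delta$
\begin{equation}\label{e.U}
\begin{gathered}
F(p)=\bigl(\xi x+y+e_1(p),\ \mu+y^2+e_2(p),\ y+e_3(p)\bigr),\\
|e_i(p)|<\tfrac14,\qquad \|De_i(p)\|<\tfrac14\qquad(i=1,2,3).
\end{gathered}
\end{equation}
The last norm is the operator norm induced by $\|\cdot\|$. As $\Delta$ is
convex, each $e_i$ is $\frac14$-Lipschitz on $\Delta$. For $F\in\mathcal{U}$ we
put, as usual,
\[
\Lambda_F=\bigcap_{n\in\mathbb{Z}}F^n(\Delta),\qquad
W^s_{\loc}(\Lambda_F)=\bigcap_{n\ge0}F^{-n}(\Delta).
\]
This notation is justified by Lemma~\ref{l.shift}; see also
Remark~\ref{r.size}.

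A \emph{vertical curve} is a graph
$\{(\varphi(t),t,\psi(t)) : |t|\le4\}$, where $\varphi$ and $\psi$ are $C^1$
functions with
\[
|\varphi|,\,|\psi|<8,\qquad |\varphi'|,\,|\psi'|<\tfrac12 .
\]
Vertical curves lie in $\Delta$. Let $\mathcal{D}$ be the set of $C^1$
embeddings $\gamma\colon[0,1]\to\mathbb{R}^3$ with
\[
|\gamma_1|,\,|\gamma_3|<8,\qquad
|\gamma_1'|,\,|\gamma_3'|<\tfrac12\gamma_2',\qquad
\gamma_2(0)<-4,\qquad \gamma_2(1)>4 .
\]
It is non-empty and $C^1$-open, and each of its arcs contains a vertical curve.

\begin{proposition}\label{p.blender}
For every $F\in\mathcal{U}$, the set $\Lambda_F$ is a blender with
superposition set $\mathcal{D}$, and $F|_{\Lambda_F}$ is conjugate to the full
shift on two symbols.
\end{proposition}

Theorem~\ref{t.main} follows from this proposition. Indeed,
$G_{\xi,\mu,\kappa,\eta}$ corresponds to $e_1=e_3=0$ and
$e_2=\kappa x^2+\eta xy$. For parameters in $\mathcal{B}$ we have
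$c:=|\kappa|K^2+|\eta|K<1/64$, so $|e_2|\le16c<1/4$ and $\|De_2\|\le8c<1/4$ on
$\Delta$. Hence all diffeomorphisms sufficiently $C^1$-close to this map on
$\Delta$ belong to $\mathcal{U}$.

\subsection{Proof of Proposition~\ref{p.blender}}\label{ss.proof}
Let $F\in\mathcal{U}$. The three lemmas below give, in turn, superposition,
transitivity and hyperbolicity.

\begin{lemma}\label{l.curves}
The image under $F$ of a vertical curve contains a vertical curve.
Consequently, every vertical curve meets $W^s_{\loc}(\Lambda_F)$.
\end{lemma}

\begin{proof}
Let $L$ be the vertical curve given by $\varphi$ and $\psi$. Choose $s=\pm1$
with $s\varphi(0)\le0$, and consider the arc
\[
(X(t),Y(t),Z(t))=F(\varphi(t),t,\psi(t)),\qquad 2\le st\le4 .
\]
We have $|Z|<4+\frac14<8$. Since $-8<s\varphi(t)\le|t|/2\le2$ and
$sX=\xi s\varphi+st+se_1$, we also have
\[
-8<-\tfrac65\cdot8+2-\tfrac14<sX<\tfrac65\cdot2+4+\tfrac14<8 .
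\]
The vector $(\varphi',1,\psi')$ has norm $1$, so \eqref{e.U} gives
\[
|Y'|>4-\tfrac14=\tfrac{15}4,\qquad
|X'|,\,|Z'|<\tfrac65\cdot\tfrac12+1+\tfrac14<\tfrac{15}8 .
\]
Finally, $Y(2s)<\mu+4+\frac14<-4$ and $Y(4s)>\mu+16-\frac14>4$. Thus the part
of the arc where $|Y|\le4$, parametrized by $Y$, is a vertical curve.

By induction there are vertical curves $L_0=L,L_1,L_2,\dots$ with
$L_{n+1}\subset F(L_n)$. The non-empty compact sets $F^{-n}(L_n)\subset L$ are
nested, and the forward orbit of a point in their intersection stays in
$\Delta$.
\end{proof}

\begin{lemma}\label{l.shift}
The set $\Lambda_F$ lies in $\inte\,\Delta$, and there is a homeomorphism
$h_F\colon\{\pm1\}^{\mathbb{Z}}\to\Lambda_F$, depending continuously on $F$,
which conjugates the shift to $F$. Every point of $W^s_{\loc}(\Lambda_F)$ lies
in the stable manifold of a point of $\Lambda_F$.
\end{lemma}

\begin{proof}
We solve the orbit equations backward for $x,y$ and forward for $z$. A sequence
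of points $p_n=(x_n,y_n,z_n)\in\Delta$, $n\in\mathbb{Z}$, is an orbit if and
only if there is $\mathbf{s}=(s_n)\in\{\pm1\}^{\mathbb{Z}}$ such that, for all
$n$,
\begin{equation}\label{e.orbit}
\begin{aligned}
x_n&=\bigl(x_{n+1}-y_n-e_1(p_n)\bigr)/\xi,\\
y_n&=s_n\sqrt{y_{n+1}-\mu-e_2(p_n)},\\
z_n&=y_{n-1}+e_3(p_{n-1}).
\end{aligned}
\end{equation}
For arbitrary $p_{n-1},p_n,p_{n+1}\in\Delta$, the radicand lies in $(4,16)$,
the first right-hand side has modulus less than $(4K+8)/\xi=4K$, and the third
has modulus less than $8$. So the right-hand sides define a map
$T_{\mathbf{s}}\colon\Delta^{\mathbb{Z}}\to(\inte\,\Delta)^{\mathbb{Z}}$.

Suppose that each of $p_{n-1},p_n,p_{n+1}$ moves by at most $d$. The square
root is $\frac14$-Lipschitz on $(4,16)$. Hence the three right-hand sides,
divided by their weights $K$, $1$, $2$, move by at most
\begin{equation}\label{e.contraction}
\frac{K+1+\frac14}{K+2}\,d,\qquad
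\frac{1+\frac14}{4}\,d,\qquad
\frac{1+\frac14}{2}\,d .
\end{equation}
The largest of these is $\lambda d$, where $\lambda=(K+\frac54)/(K+2)<1$. Thus
$T_{\mathbf{s}}$ is a $\lambda$-contraction of the complete space
$\Delta^{\mathbb{Z}}$ with the supremum metric. Its fixed point $(p_n)$ is the
only orbit in $\Delta$ whose \emph{itinerary} $(\operatorname{sign}y_n)$ is
$\mathbf{s}$. Therefore $h_F(\mathbf{s})=p_0$ defines a bijection onto
$\Lambda_F$ which conjugates the shift to $F$, and
$\Lambda_F\subset\inte\,\Delta\cap\{|y|>2\}$. The contractions
$T_{\mathbf{s}}$ vary continuously with $F$, uniformly in $\mathbf{s}$, and
hence so do their fixed points.

Now consider two orbit segments $(p_n)$, $(q_n)$, $|n|\le N$, in $\Delta$ with
the same itinerary, and let $d_k=\max_{|n|\le k}\|p_n-q_n\|$. Then $d_N\le8$,
and \eqref{e.contraction} gives $d_k\le\lambda d_{k+1}$ for $k<N$. So
\begin{equation}\label{e.close}
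\|p_0-q_0\|\le8\lambda^N .
\end{equation}
This shows that $h_F$ is continuous, and by compactness it is a homeomorphism.
Finally, given $q\in W^s_{\loc}(\Lambda_F)$, take $p\in\Lambda_F$ with the same
forward itinerary. Applying \eqref{e.close} to the time interval $[0,2n]$, we
get
\begin{equation}\label{e.stable}
\|F^n(p)-F^n(q)\|\le8\lambda^n\qquad(n\ge0),
\end{equation}
which proves the last assertion.
\end{proof}

\begin{lemma}\label{l.hyperbolic}
The set $\Lambda_F$ is hyperbolic, with two-dimensional unstable bundle.
\end{lemma}

\begin{proof}
We apply the same estimate to tangent vectors. Let $p=(x,y,z)\in\Lambda_F$,
$\mathbf{v}=(u,v,w)\ne0$, $\mathbf{v}'=DF_p\mathbf{v}=(u',v',w')$ and
$d=\max\{\|\mathbf{v}\|,\|\mathbf{v}'\|\}$. Then
\[
u=\frac{u'-v-De_1\mathbf{v}}{\xi},\qquad
v=\frac{v'-De_2\mathbf{v}}{2y},\qquad
w'=v+De_3\mathbf{v}.
\]
As $|y|>2$, the numbers $|u|/K$, $|v|$, $|w'|/2$ are bounded by those in
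\eqref{e.contraction}, and hence by $\lambda d$. Consider the closed cones
\[
\mathcal{C}^u=\bigl\{\mathbf{v} : \|\mathbf{v}\|=\max\{|u|/K,|v|\}\bigr\},
\qquad
\mathcal{C}^s=\bigl\{\mathbf{v} : \|\mathbf{v}\|=|w|/2\bigr\}.
\]
If $\mathbf{v}\in\mathcal{C}^u$, then $\|\mathbf{v}\|\le\lambda d$. This forces
$d=\|\mathbf{v}'\|$, and so $|w'|/2<\|\mathbf{v}'\|$. Similarly, if
$\mathbf{v}'\in\mathcal{C}^s$, then $\|\mathbf{v}'\|\le\lambda d$, so
$d=\|\mathbf{v}\|>\max\{|u|/K,|v|\}$. Thus
\begin{align*}
\mathbf{v}\in\mathcal{C}^u&\ \Longrightarrow\
\mathbf{v}'\in\mathcal{C}^u\ \text{ and }\
\|\mathbf{v}'\|\ge\lambda^{-1}\|\mathbf{v}\|,\\
\mathbf{v}'\in\mathcal{C}^s&\ \Longrightarrow\
\mathbf{v}\in\mathcal{C}^s\ \text{ and }\
\|\mathbf{v}'\|\le\lambda\|\mathbf{v}\|.
\end{align*}

These are the classical cone conditions, and we recall why they suffice. Let
$E^u_p$ be a subsequential limit, as $n\to+\infty$, of the planes
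$DF^n_{F^{-n}(p)}\{w=0\}$, and let $E^s_p$ be one of the lines
$DF^{-n}_{F^n(p)}\{u=v=0\}$ in the limit along a subsequence. All iterates of
$E^u_p$ lie in $\mathcal{C}^u$ and are expanded by at least $\lambda^{-1}$ at
each step. All iterates of $E^s_p$ lie in $\mathcal{C}^s$ and are contracted by
a factor at most $\lambda$ at each step. Hence
$\mathbb{R}^3=E^s_p\oplus E^u_p$, and $E^s_p$ (resp.\ $E^u_p$) consists exactly
of the vectors with bounded forward (resp.\ backward) orbit. In particular, the
splitting is invariant.
\end{proof}

By Lemmas~\ref{l.shift} and~\ref{l.hyperbolic}, $\Lambda_F$ is a compact
transitive hyperbolic set with two-dimensional unstable bundle, and its
continuation for $g\in\mathcal{U}$ is $h_g\circ h_F^{-1}(\Lambda_F)=\Lambda_g$.
By Lemma~\ref{l.curves} applied to $g$, every arc of $\mathcal{D}$ meets
$W^s_{\loc}(\Lambda_g)$. This proves Proposition~\ref{p.blender}, and with it
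Theorem~\ref{t.main}. \qed

\begin{remark}[Size of the local stable manifold]\label{r.size}
The set $\Lambda_F$ is still a blender if Definition~\ref{d.blender} is read
with local stable manifolds of any prescribed size $\varepsilon>0$. Take $N$
with $8\lambda^N<\varepsilon$, and a curve $L_N$ as in the proof of
Lemma~\ref{l.curves}. Its first $N$ preimages lie in $\inte\,\Delta$. The same
then holds for a neighborhood $V$ of $L_N$ and all $g$ near $F$. By
\eqref{e.stable} applied to $g^{-N}(q)$, every
$q\in V\cap W^s_{\loc}(\Lambda_g)$ lies in $W^s_\varepsilon(\Lambda_g)$. So the
arcs of $\mathcal{D}$ contained in $V$ form a superposition set.
\end{remark}

\begin{remark}[Other values of $\xi$]\label{r.other}
The proof also gives blenders near $G_{\xi,\mu,0,0}$ for every $1<\xi<2$,
provided that $\mu$ is sufficiently negative. Take $\Delta=\{\|p\|\le b\}$,
define vertical curves over $|t|\le b$ by $|\varphi|<R$, $|\psi|<2b$ and
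$|\varphi'|,|\psi'|<\theta$, and use the arcs $a\le st\le b$, where $2\le a<b$
and $\theta\le1$. After replacing $\frac14$ in \eqref{e.U} by a small enough
constant, the three lemmas require only
\[
\mu+a^2<-b,\quad \mu+b^2>b,\quad \xi\theta+1<2a\theta,\quad
(\xi\theta+1)b<R<\frac{a}{\xi-1}.
\]
Let $\mu=-m^2$, $a=m-1$, $b=m+1$ and $\theta=1/m$. The first three inequalities
hold for $m\ge4$. A suitable $R$ exists when $(\xi-1)(1+\xi/m)(m+1)<m-1$, which
is true for all large $m$ because $\xi<2$.
\end{remark}

\end{document}
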